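\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{\alph{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Dimension vectors of indecomposables descend\\ one simple at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be an artin algebra over a local ring with algebraically closed residue field. We show that the dimension vector of a non-simple indecomposable $\Lambda$-module is the sum of those of an indecomposable and a simple. Hence the lengths of the indecomposables have no gaps, even if $\Lambda$ contains no field. The proof rests on a congruence between the maximal and the simple submodules of a finite module. The same congruence answers a question of Ringel over large finite fields, and over algebraically closed fields of characteristic $p$ for all lengths not congruent to $1$ modulo $p$.
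\end{abstract}

\section*{Introduction}

The title refers to the following statement.

\begin{theorem}
Let $\Lambda$ be an artin algebra over a commutative local artinian ring whose residue field is algebraically closed. For each non-simple indecomposable $\Lambda$-module $M$ there are an indecomposable $N$ and a simple $S$ with $\udim M=\udim N+\udim S$.
\end{theorem}

For finite dimensional algebras over an algebraically closed field, Bongartz \cite{Bo} proved that the lengths of the indecomposables form an interval. He passes to a minimal representation-infinite quotient and uses multiplicative bases \cite{BGRS} and coverings; see also the survey \cite{Survey}. The passage to a quotient forgets the given module, so it gives no control of dimension vectors. Moreover, multiplicative bases require a ground field. To our knowledge, even the statement on lengths was open for algebras without one, such as group rings or triangular matrix rings over truncated Witt vectors. For path algebras, theorem 1 follows from Kac's theorem \cite{Kac}.

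Ringel \cite{Ri} calls a module accessible if it is simple, or if it is indecomposable and has an accessible submodule or factor module whose length is smaller by one. Refining the arguments of \cite{Bo}, he showed that each length of an indecomposable is the length of an accessible module. He asked whether every non-simple indecomposable has an indecomposable submodule or factor module of length one less. Bongartz had shown this for representation-finite and for tame concealed algebras \cite{Ext,Deg}. Iovanov and Koffi \cite{IK} state it as a conjecture and prove it for thin modules. It fails over $\F_2$ \cite{Ri}, but we will see that for a given length only finitely many finite fields are exceptional.

In the first section of \cite{Bo}, the lengths between two modules of Kronecker shape are filled by passing first to factor modules and then to submodules. We also work at both ends of a module, and we do so for an arbitrary indecomposable. We form one sum over all ways of removing a part of the top together with a part of the socle. If nothing indecomposable arises by removing one simple, this sum can be evaluated from either end, and the two values differ. This gives:

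\begin{theorem}
Let $\Lambda$ be an algebra over a finite commutative local ring with residue field $\F_q$. A finite indecomposable $\Lambda$-module of length $n$ is accessible provided $q-1$ does not divide $\operatorname{lcm}(1,\dots,n)^2$.
\end{theorem}

The modules found in this way may decompose over the algebraic closure. If this keeps happening, their summands move in a family. The regular Kronecker modules then serve as the model: $r$ distinct eigenvalues can be merged into one Jordan block. We prove a general version of this merging by a lattice argument, and theorem 1 follows. Coverings and classification lists are not needed.

The merged module need not be a submodule or a factor module of $M$. However, a fixed point formula shows that merging can usually be avoided.

\begin{theorem}
Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field of characteristic $p>0$. Let $M$ be an indecomposable of length $n\geq 2$ without indecomposable submodules or factor modules of length $n-1$. Then $\udim M=p\beta+\udim S$, where $S$ is simple and $\beta$ is a dimension vector of length at least $2$.
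\end{theorem}

Thus the answer to Ringel's question is positive whenever $n\not\equiv 1 \pmod p$, and all indecomposables of length at most $2p$ are accessible. We record two further consequences.

\begin{corollary}
Let $\Lambda$ be as in theorem 1. The lengths of the indecomposables form an interval. The algebra is representation-finite iff some positive integer is not the length of an indecomposable.
\end{corollary}

\begin{corollary}
The conclusion of theorem 1 holds for every finite ring of finite representation type.
\end{corollary}

Two questions are not settled here. We do not know whether theorem 1 holds for arbitrary residue fields, nor whether the exceptional case of theorem 3 ever occurs.

Section 1 contains the congruence for finite modules. In section 2 we merge the members of a family. The statements above are proved in section 3.

All modules are left modules of finite length unless they are called lattices. We write $|V|$ for the length of $V$, $\udim V$ for its class in the Grothendieck group and $\soc^jV$ for the terms of its socle series. A module is decomposable if it is the direct sum of two non-zero modules.

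\section{The finite case}

In this section $R$ is a finite commutative local ring with residue field $\F_q$, $\Lambda$ is an $R$-algebra, and all modules are finite. All congruences are taken modulo $q-1$.

\subsection{Reminder on M\"obius functions}

For submodules $A\subseteq B$ of some module, let $\mu(A,B)$ be the M\"obius function of the lattice of submodules \cite[chapter 3]{St}. If $A\neq B$, both $\sum_C\mu(A,C)$ and $\sum_C\mu(C,B)$ vanish, where $C$ runs from $A$ to $B$. Part c) of the next lemma is the torus argument familiar from Hall algebras; compare \cite{Rm}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The number of maximal submodules of a semisimple module of length $d$ is congruent to $d$.
\item We have $\mu(A,B)=0$ unless $B/A$ is semisimple, and in that case $\mu(A,B)\equiv(-1)^{|B/A|}$.
\item Let $V=V_1\oplus V_2$, and let $w$ be an integer valued function on the submodules of $V$ that is invariant under $\operatorname{Aut}V$. Then
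$$\sum_{B\subseteq V}w(B)\equiv\sum_{B_1\subseteq V_1,\ B_2\subseteq V_2}w(B_1\oplus B_2).$$
\end{enumerate}
\end{lemma}

Proof: The endomorphism ring of a simple module $S$ is a field whose cardinality $Q$ is a power of $q$. The module $S^d$ has $1+Q+\dots+Q^{d-1}$ maximal submodules, and $\mu(0,S^d)=(-1)^dQ^{d(d-1)/2}$. Moreover, $\mu(A,B)$ vanish unless $B$ is the sum of the minimal submodules properly containing $A$. This gives a) and b).

For c), choose a subgroup $\Theta$ of $R^*$ that maps isomorphically onto $\F_q^*$. Let $\theta\in\Theta$ act by $\theta$ on $V_1$ and by $1$ on $V_2$. If $B$ is stable under some $\theta\neq1$, it is stable under the projection onto $V_1$, because $\theta-1$ is a unit. Then $B=B_1\oplus B_2$. Thus all other submodules lie in orbits of cardinality $q-1$.
\medskip

From now on, functions on modules have integer values and are constant on isomorphism classes. Such a function $f$ is called \emph{primitive} if $f(V)\equiv0$ for all decomposable $V$. A function $h$ is additive if $h(V_1\oplus V_2)=h(V_1)+h(V_2)$. For additive $h$ we put
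$$h^+(V)=\sum_{A\subseteq V}\mu(0,A)\,h(V/A),\qquad h^-(V)=\sum_{B\subseteq V}\mu(B,V)\,h(B).$$

\begin{lemma}\label{prim}
The functions $h^+$ and $h^-$ are primitive.
\end{lemma}

Proof: Let $V=V_1\oplus V_2$ with non-zero summands. Lemma \ref{basic} gives
$$h^+(V)\equiv\sum_{A_1,A_2}\mu(0,A_1)\,\mu(0,A_2)\,\bigl(h(V_1/A_1)+h(V_2/A_2)\bigr).$$
This is zero because $\sum_{A_i}\mu(0,A_i)=0$ for $i=1,2$. The proof for $h^-$ is dual.

\subsection{A function that distinguishes the two ends}

For the rest of this section, $M$ is a fixed indecomposable of length $n\geq2$. In particular $\soc M\subseteq\rad M$. For any module $V$, let $\tr V$ be the sum of the images of all non-injective homomorphisms $M\rightarrow V$. We put
$$h(V)=|V/\tr V|,\qquad a=h(M),\qquad \lambda=\operatorname{lcm}(1,\dots,n).$$

\begin{lemma}\label{ends}
\begin{enumerate}
\item The function $h$ is additive, and $1\leq a\leq n$.
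\item We have $h^+(M)=a$.
\item If $M$ is not local, then $h^-(M)\equiv0$.
\end{enumerate}
\end{lemma}

Proof: a) The components of a non-injective map $M\rightarrow V_1\oplus V_2$ are non-injective. Hence $\tr(V_1\oplus V_2)=\tr V_1\oplus\tr V_2$. The non-injective endomorphisms of $M$ form the radical of $\End M$, so $\tr M\neq M$ by Nakayama's lemma.

b) For $A\neq0$ the projection $M\rightarrow M/A$ is not injective. Thus $h(M/A)=0$.

c) We treat the two terms of $h(B)=|B|-|\tr B|$ separately. Only submodules $B\supseteq\rad M$ contribute to $h^-(M)$, and therefore
$$\sum_B\mu(B,M)\,|B|=\sum_B\mu(B,M)\,|B/\rad M|.$$
Since $M/\rad M$ is decomposable, this is congruent to $0$ by lemma \ref{prim}, applied to the length function.

For the second term we use the argument of Weisner's theorem \cite[section 3.9]{St}. Any non-injective map $M\rightarrow B\subseteq M$ has its image in $\tr M$. So we have $\tr B=\tr(B\cap\tr M)$. By M\"obius inversion there are integers $g(Z)$ with $|\tr Y|=\sum_{Z\subseteq Y}g(Z)$ for all submodules $Y\subseteq\tr M$. We obtain
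$$\sum_B\mu(B,M)\,|\tr B|=\sum_{Z\subseteq\tr M}g(Z)\sum_{B\supseteq Z}\mu(B,M)=0,$$
because no such $Z$ equals $M$.

\subsection{Summing over the maximal submodules}

Let $\mathcal N$ be the set of submodules $N$ with $\soc M\subseteq N\subsetneq M$. It contains all maximal submodules. For $N\in\mathcal N$, let $j(N)$ be the least $j$ with $N+\soc^jM=M$, and let $d(N)$ be the length of the non-zero semisimple module
$$M/(N+\soc^{j(N)-1}M).$$
For all $i$ we have
$$|N+\soc^iM|=|N|+|\soc^iM|-|\soc^iN|.$$
Hence \emph{$j(N)$ and $d(N)$ depend only on the isomorphism class of $N$}.

For a primitive function $f$ we define
$$f^*(V)=\sum_{\soc V\subseteq B\subseteq V}\mu(B,V)f(B).$$
For a maximal submodule $U$ of $M$ we put
\begin{equation}\label{omega}
\omega(U)=\sum_{\substack{N\in\mathcal N,\ N\subseteq U\\ j(N)=j(U)}}\frac{\lambda}{d(N)}\,f^*(N).
\end{equation}

\begin{lemma}\label{top}
Let $f$ be primitive.
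\begin{enumerate}
\item If $U$ is decomposable, then $\omega(U)\equiv0$.
\item With $U$ running through the maximal submodules of $M$, we have
$$\lambda\sum_{B\subseteq M}\mu(B,M)f(B)\equiv\lambda f(M)-\sum_U\omega(U).$$
\end{enumerate}
\end{lemma}

Proof: a) Let $V=V_1\oplus V_2$ with non-zero summands. If a submodule $B_1\oplus B_2$ contains $\soc V$, then both $B_i$ are non-zero. By part c) of lemma \ref{basic}, $f^*$ is therefore primitive.

Now $\soc U=\soc M$, so the range of summation and the terms in (\ref{omega}) are invariant under $\operatorname{Aut}U$. The same argument, with $U$ and $f^*$ in place of $V$ and $f$, gives $\omega(U)\equiv0$.

b) If $\mu(B,M)\neq0$, then $B\supseteq\rad M\supseteq\soc M$. So the left hand side is $\lambda f^*(M)$. All submodules between $\soc M$ and $M$ have the same socle, and M\"obius inversion on this interval gives
$$f(M)=f^*(M)+\sum_{N\in\mathcal N}f^*(N).$$
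Fix $N\in\mathcal N$. A maximal submodule $U\supseteq N$ satisfies $j(U)=j(N)$ iff it contains $\soc^{j(N)-1}M$. By lemma \ref{basic}, the number of these $U$ is congruent to $d(N)$. We conclude that $\sum_U\omega(U)\equiv\lambda\sum_{N\in\mathcal N}f^*(N)$.
\medskip

We also need the dual statement, which is obtained by applying the lemma to the dual module over the opposite algebra. It uses the radical series instead of the socle series. To each simple submodule $T$ of $M$ it attaches an integer $\omega'(T)$, congruent to $0$ if $M/T$ is decomposable, such that
$$\lambda\sum_{A\subseteq M}\mu(0,A)f(M/A)\equiv\lambda f(M)-\sum_T\omega'(T).$$
From now on, $\omega$ is formed with $f=h^+$ and $\omega'$ with $f=h^-$.

\begin{proposition}\label{congr}
If $M$ is not local, then
$$\lambda a\equiv\sum_U\omega(U)-\sum_T\omega'(T).$$
Here $U$ runs through the indecomposable maximal submodules, and $T$ through the simple submodules with indecomposable factor module $M/T$.
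\end{proposition}

Proof: We evaluate
$$\psi=\sum_{A\subseteq B\subseteq M}\mu(0,A)\,\mu(B,M)\,h(B/A)$$
in two ways. Summing first over $A$, we get $\psi=\sum_B\mu(B,M)h^+(B)$. By lemmas \ref{prim}, \ref{ends} and \ref{top},
$$\lambda\psi\equiv\lambda a-\sum_U\omega(U).$$
Summing first over $B$, we get $\psi=\sum_A\mu(0,A)h^-(M/A)$. Since $h^-(M)\equiv0$, the dual of lemma \ref{top} gives
$$\lambda\psi\equiv-\sum_T\omega'(T).$$
Now compare the two results.
\medskip

As an example, let $M$ be the representation of the three subspace quiver given by three distinct lines in a plane. Then $a=5$, and all maximal submodules decompose. The factor module $M/T$ is indecomposable for the $q-2$ remaining lines $T$, and these satisfy $\omega'(T)\equiv5\lambda$. For $q=2$ no such line exists. This is the counterexample of \cite{Ri}.

\section{On multiples of the dimension vector of a family}

In this section $k$ is algebraically closed of characteristic $p>0$, and $W=W_\nu(k)$ is the ring of Witt vectors of some length $\nu\geq1$. We consider a $W$-algebra $\Lambda$ that is finitely generated as a $W$-module. Tensor products without index are taken over $W$. The simple modules remain simple under all scalar extensions used below, and we identify the Grothendieck groups accordingly. For algebras over a field one has $\nu=1$, and the lifts below are not needed.

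\subsection{Reminder on Witt vectors}\label{witt}

We use the basic facts on Witt vectors from \cite[chapter II]{Se}, and we parametrize modules as in \cite{Gr}.

Fix a $W$-module $H=\bigoplus_iW/p^{a_i}W$. A $\Lambda$-module structure on $H$ is given by finitely many matrices over $W$ that satisfy finitely many polynomial congruences modulo powers of $p$. With auxiliary unknowns these congruences become equations. They define an affine $W$-scheme $\mathcal Y$ of finite type. Each point of $\mathcal Y$ in a commutative $W$-algebra $O$ defines a $\Lambda\otimes O$-module structure on $H\otimes O$, functorially in $O$. Every $\Lambda$-module structure on $H$ comes from a point in $W$.

Writing the equations in Witt coordinates, we obtain an affine $k$-scheme $Y$ of finite type with $Y(D)=\mathcal Y(W_\nu(D))$ for all commutative $k$-algebras $D$. If $\Omega\supseteq k$ is algebraically closed, each $y\in Y(\Omega)$ gives a module $M_y$ over $\Lambda\otimes W_\nu(\Omega)$.

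Homomorphisms can be described in the same way. Consequently, indecomposability, isomorphism and having a given dimension vector are expressed by first order formulas in the language of fields, and these formulas do not depend on $\Omega$. By quantifier elimination \cite[section 3.2]{Ma} they define constructible sets.

Finally, let $O$ be a commutative $\mathbb Z/p^\nu$-algebra such that $K=O/pO$ is a field. The last ghost component induces a ring homomorphism
$$\theta_O:W_\nu(K)\longrightarrow O,\qquad(x_0,\dots,x_{\nu-1})\longmapsto\sum_ip^i\,\tilde x_i^{\,p^{\nu-1-i}},$$
where the $\tilde x_i$ are arbitrary lifts. It is natural in $O$. It is bijective if $O$ is flat over $\mathbb Z/p^\nu$ and $K$ is perfect.

\subsection{Lattices with indecomposable reduction}

The next lemma is a variant of results of Thompson \cite{Th} and Ribet \cite{Rb}; see also \cite{Be}. We write $W((\sigma))$ for $W[[\sigma]][\sigma^{-1}]$. This is a local artinian ring with maximal ideal generated by $p$.

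\begin{lemma}\label{lattice}
For each indecomposable $\Lambda\otimes W((\sigma))$-module $A$ there is an indecomposable $\Lambda$-module with the same dimension vector.
\end{lemma}

Proof: A lattice is a finitely generated $\Lambda\otimes W[[\sigma]]$-submodule $L$ of $A$ with $L[\sigma^{-1}]=A$. Lattices exist, and they are $\sigma$-adically complete. For any idempotent $e$ of $\Lambda$, the length of $eL/\sigma eL$ over $W$ equals the length of $eA$ over $W((\sigma))$. Hence $\udim L/\sigma L=\udim A$.

Choose $L$ such that $\End(L/\sigma L)$ has minimal length over $W$. Suppose that $L/\sigma L=V_1\oplus V_2$ with non-zero summands. Let $L_0=L$, and let $L_1$ be the inverse image of $V_1$. We construct lattices $L_m$ with
$$L_{m-1}\supseteq L_m\supseteq\sigma L_{m-1},\qquad L_m/\sigma L_{m-1}\cong V_1,\qquad L_{m-1}/L_m\cong V_2.$$
Given $L_m$, consider the exact sequence
$$0\longrightarrow\sigma L_{m-1}/\sigma L_m\longrightarrow L_m/\sigma L_m\longrightarrow L_m/\sigma L_{m-1}\longrightarrow0,$$
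whose end terms are $V_2$ and $V_1$. If it did not split, the long exact Hom sequences would show that $\End(L_m/\sigma L_m)$ is shorter than $\End(V_1\oplus V_2)$. So it splits, and we let $L_{m+1}/\sigma L_m$ be a complement of the kernel. This means
$$L_{m+1}+\sigma L_{m-1}=L_m,\qquad L_{m+1}\cap\sigma L_{m-1}=\sigma L_m.$$
By induction we find, for all $m\geq0$,
$$L_m=L_{m+1}+\sigma^mL,\qquad L_{m+1}\cap\sigma L=\sigma L_m.$$

Put $N_1=\bigcap_mL_m$. The first equation and completeness give $N_1+\sigma L=L_1$. The second gives $N_1\cap\sigma L=\sigma N_1$. Thus $N_1/\sigma N_1$ maps isomorphically onto $V_1$. In the same way we get a submodule $N_2$ for $V_2$.

The map $N_1\oplus N_2\rightarrow L$ is bijective modulo $\sigma$, and $\sigma$ acts injectively on $L$. By Nakayama's lemma the map is bijective. Then $A$ decomposes, a contradiction. So $L/\sigma L$ is indecomposable.

\subsection{Merging the members of a family}

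\begin{proposition}\label{merge}
If there are infinitely many isomorphism classes of indecomposables with dimension vector $\beta$, then there is an indecomposable with dimension vector $r\beta$ for each $r\geq1$.
\end{proposition}

Proof: \emph{The choice of a curve.} Infinitely many of these classes have the same underlying $W$-module $H$. Let $Y$ be the corresponding scheme. Consider the irreducible locally closed subsets of $Y(k)$ that consist of indecomposables with dimension vector $\beta$ and meet infinitely many classes. Choose such a set $Z$ of minimal dimension.

No isomorphism class is dense in $Z$, for otherwise its complement would contain a smaller set of the same kind. Therefore the constructible set
$$E=\{(y,y')\in Z\times Z\mid M_y\cong M_{y'}\}$$
is not dense. Take a pair outside its closure, and join its two points by an irreducible curve $C\subseteq Z$. Then $E\cap(C\times C)$ lies in the union of the diagonal and a closed set $\Gamma$ not containing the diagonal. Choose a smooth point $c$ of $C$ with $(c,c)\notin\Gamma$.

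A local parameter $t$ at $c$ defines a point $y\in C(K')$, where $K'=k((t))$. Put $s=t^r+t^{r+1}$ and $K=k((s))$. Then $K'=K(t)$ has degree $r$ over $K$, and it is separable because $ds/dt\neq0$. Let $\iota_1,\dots,\iota_r$ be the $K$-embeddings of $K'$ into an algebraic closure $\Omega$ of $K$.

The points $y_i=\iota_i(y)$ are distinct, and they all specialize to $c$ under the valuation of $\Omega$. So no pair of them lies in $\Gamma$. Hence the modules $M_{y_1},\dots,M_{y_r}$ are pairwise non-isomorphic indecomposables with dimension vector $\beta$.

\emph{Restriction of scalars.} Put $O'=W((\tau))$, $\sigma=\tau^r+\tau^{r+1}$ and $O=W((\sigma))$. Then $O'$ is finite \'etale of degree $r$ over $O$, and the residue fields are $K'$ and $K$. Choose a finite local Galois \'etale extension $O''$ of $O$ that splits $O'$, with residue field inside $\Omega$. Choose also a flat local $O''$-algebra $O_\Omega$ with $O_\Omega/pO_\Omega=\Omega$.

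We regard all these rings as $W$-algebras by means of the maps $\theta$ from section \ref{witt}. On $O$ this differs from the obvious structure only by an automorphism of the coefficient ring $W$. Thus $O$ is still isomorphic to $W((\sigma))$ as a $W$-algebra.

The map $\theta_{O'}$ sends $y\in\mathcal Y(W_\nu(K'))$ to a point of $\mathcal Y(O')$. Let $A$ be the resulting $\Lambda\otimes O'$-module, and view it as a $\Lambda\otimes O$-module. Then
$$A\otimes_OO''=A_1\oplus\dots\oplus A_r,$$
where $A_i$ is obtained from $A$ along the embedding $O'\rightarrow O''$ lifting $\iota_i$. Since $\theta$ is natural, the isomorphism $\theta_{O_\Omega}$ identifies $A_i\otimes_{O''}O_\Omega$ with $M_{y_i}$. So $A$ has dimension vector $r\beta$ over $O$, and the $A_i$ are pairwise non-isomorphic indecomposables.

The Galois group permutes the $A_i$ transitively. By the Krull--Schmidt theorem, a direct summand of $A$ determines a Galois stable subset of them. Hence $A$ is indecomposable over $\Lambda\otimes O$, and lemma \ref{lattice} finishes the proof.

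\section{The proofs of the main results}

\subsection{The proof of theorem 2}

We may assume $n\geq2$. If $M$ is local, then $M/T$ is indecomposable for every simple submodule $T$.

Suppose that $M$ is not local and has no indecomposable submodule or factor module of length $n-1$. Then both sums in proposition \ref{congr} are empty, so $q-1$ divides $\lambda a$. Since $1\leq a\leq n$, it divides $\lambda^2$. This contradicts the assumption.

The assumption on $q$ remains valid when $n$ is replaced by $n-1$. Thus $M$ is accessible by induction.

\subsection{Descent to finite rings}\label{descent}

Let $k$ be the residue field in theorem 1. By Cohen's structure theorem, $\Lambda$ is a finite algebra over $W$, where $W=k$ in characteristic $0$ and $W=W_\nu(k)$ for some $\nu$ in characteristic $p$.

Fix $\nu$, the characteristic, and the lengths of $\Lambda$ and $M$ over $W$. There are only finitely many possibilities for the underlying $W$-modules. Treating the structure constants of $\Lambda$ as variables, as we did for modules in section \ref{witt}, we can express theorems 1 and 3 by first order sentences about $k$.

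The theory of algebraically closed fields of a given characteristic is complete. Moreover, a sentence that holds in every $\overline{\F}_p$ holds in characteristic $0$ \cite[section 2.2]{Ma}; in this case we use the sentence for $\nu=1$. So we may assume $k=\overline{\F}_p$.

Now $\Lambda$, $M$ and the simple modules are defined over $W_\nu(\F_{q_0})$ for some $q_0$. For each power $q$ of $q_0$ we obtain a finite ring $\Lambda_q$ and an indecomposable $\Lambda_q$-module $M_q$. The dimension vectors for $\Lambda_q$ and $\Lambda$ are naturally identified. For a $\Lambda_q$-module $V$ we write $\overline V$ for its extension to $\Lambda$.

\begin{lemma}\label{frob}
A non-zero $\Lambda_q$-module $V$ is indecomposable iff $\overline V$ is a direct sum of pairwise non-isomorphic indecomposables $A_1,\dots,A_r$ whose classes are permuted cyclically by the Frobenius automorphism over $\F_q$. In this case the $A_i$ have the same dimension vector, and they are not simple if $r>1$.
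\end{lemma}

Proof: If $V$ is indecomposable, then $\End V$ modulo its radical is a field $\F_{q^r}$. So $\End\overline V$ modulo its radical is $\F_{q^r}\otimes_{\F_q}k=k^r$, and Frobenius permutes the factors cyclically. Conversely, a direct summand of $V$ determines a Frobenius stable set of summands of $\overline V$. The last statement holds because Frobenius fixes the classes of the simples.

\subsection{The proof of theorem 1}

We use section \ref{descent} and let $q$ run through the numbers $q_0^{m!}$. For large $m$, theorem 2 gives an indecomposable $\Lambda_q$-module $V_q$ and a simple $S$ with
$$\udim V_q=\udim M-\udim S.$$
Let $r$ be the number of indecomposable summands of $\overline{V_q}$. Some pair $(S,r)$ occurs for infinitely many $m$. If $r=1$ we are done.

For $r>1$, lemma \ref{frob} gives $\udim M-\udim S=r\beta$. For infinitely many $m$ it also gives an indecomposable $\Lambda$-module with dimension vector $\beta$ whose class is not fixed by the Frobenius automorphism over $\F_q$. On the other hand, any given $\Lambda$-module is defined over $\Lambda_q$ for all large $m$. So there are infinitely many classes of indecomposables with dimension vector $\beta$. Proposition \ref{merge} yields an indecomposable with dimension vector $r\beta$.

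\subsection{The proof of theorem 3}

Again we use section \ref{descent}, now with $\nu=1$. By assumption all maximal submodules $U$ of $M$ and all factor modules $M/T$ by simples decompose over $k$. In particular $M$ is not local. The submodule $\tr V$ is compatible with field extensions for $V=M$ and for $|V|<n$. In the first case it is generated by the radical of $\End M$, and in the second by all maps $M\rightarrow V$. So the number $a$ attached to $M_q$ does not depend on $q$.

We write the first sum in proposition \ref{congr} as a count of points. Let $Z$ be the projective variety of chains of submodules
$$z=(A\subseteq B\subseteq N\subseteq U),$$
where $U$ is maximal in $M$. Put
$$w(z)=\frac{\lambda}{d(N)}\,(-1)^{|N/B|+|A|}\,h(B/A)$$
if $\soc M\subseteq B$, $j(N)=j(U)$ and both $N/B$ and $A$ are semisimple. Put $w(z)=0$ otherwise. This is a constructible function. By (\ref{omega}) and lemma \ref{basic}, the first sum is congruent modulo $q-1$ to the sum of $w(z)$ over those $z\in Z(\F_q)$ for which $U$ is indecomposable over $\F_q$.

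We can partition $Z$ into finitely many smooth irreducible locally closed subsets $X$, on which $w$ is constant, with the following property. There is a finite Galois \'etale cover $\tilde X\rightarrow X$, with group $G$, over which the family of the modules $U$ is a direct sum of families $A_1,\dots,A_r$ with absolutely indecomposable fibres. Any two of the $A_i$ are isomorphic either at all points or at none, and $G$ permutes the $A_i$ up to isomorphism.

To see this, decompose $U$ over a separable closure of the function field of an irreducible subvariety. The summands are absolutely indecomposable, because finite dimensional division algebras over a separably closed field are purely inseparable field extensions. The decomposition is defined over a finite Galois extension. By constructibility it spreads out, with the required properties, over a dense open set. Noetherian induction gives the partition. After enlarging $q_0$, all these data are defined over $\F_{q_0}$. We treat the second sum in proposition \ref{congr} in the same way.

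Choose a prime $\ell>n$ that is different from $p$ and does not divide the order of any of the groups $G$. Choose a power $q$ of $q_0$ with $q\equiv1\pmod\ell$ such that the Frobenius endomorphism $F$ acts trivially modulo $\ell$ on the torsion free quotients of all $H^i_c(\tilde X,\mathbb Z_\ell)$.

Since $\ell$ does not divide $\lambda a$, some stratum $X$ gives a non-zero contribution modulo $\ell$ in proposition \ref{congr}. By duality we may assume that it belongs to the first sum. We have $r\geq2$, because $U$ decomposes over $k$. By lemma \ref{frob} the $A_i$ are pairwise non-isomorphic, and
$$\udim M-\udim S=r\beta'$$
for a simple $S$ and a dimension vector $\beta'$ of length at least $2$. By the same lemma, the number of points of $X(\F_q)$ at which $U$ is indecomposable over $\F_q$ is
$$\frac1{|G|}\sum_g|\tilde X^{gF}|,$$
where $g$ runs through the elements of $G$ that act as an $r$-cycle on the $A_i$. The Lefschetz trace formula and the choice of $q$ give
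$$|\tilde X^{gF}|\equiv\sum_i(-1)^i\operatorname{trace}\bigl(g,H^i_c(\tilde X,\mathbb Q_\ell)\bigr)\pmod\ell.$$

We now use a theorem of Deligne and Lusztig \cite[theorem 3.2]{DL}. Write $g=g'u$ as a product of commuting powers of $g$, with $g'$ of order prime to $p$ and $u$ of order a power of $p$. Then the alternating trace of $g$ on $\tilde X$ equals that of $u$ on the fixed locus of $g'$. As $G$ acts freely, this trace is zero unless $g'=1$.

So some $g$ that acts as an $r$-cycle has $p$-power order. Hence $r>1$ is a power of $p$, and $\beta=(r/p)\beta'$ has the required properties.

\subsection{The proof of corollary 1}

The first statement is immediate from theorem 1. If some positive integer is not the length of an indecomposable, the lengths are therefore bounded. Then $\Lambda$ is representation-finite by Roiter's theorem, in Auslander's form for artin algebras \cite{Au}. The converse is clear.

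\subsection{The proof of corollary 2}

We may assume that the ring $\Lambda$ is connected. Its centre $R$ is then local, with residue field $\F_q$ say. For each of the finitely many indecomposables $X$, the ring $\End X$ modulo its radical is a finite extension of $\F_q$. Choose a prime $r$ larger than all the degrees of these extensions and such that $q^r-1>\operatorname{lcm}(1,\dots,|M|)^2$.

Let $R'$ be the unramified extension of $R$ of degree $r$. The functor $-\otimes_RR'$ preserves simples and indecomposables. Since $R'$ is separable over $R$, each $\Lambda\otimes_RR'$-module $V$ is a direct summand of $V\otimes_RR'$. So every indecomposable over $\Lambda\otimes_RR'$ is extended from $\Lambda$. Now apply theorem 2 to $M\otimes_RR'$.

\end{document}
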